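# Sharp rates and a first-order Γ-expansion for the $L\log L$ relaxation of total variation denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clason and Unterberger proved that their $L\log L$ denoising functional Γ-converges to the Rudin–Osher–Fatemi (ROF) functional as $\gamma\downarrow0$, and that the minimizers converge in $L^1$. Under the same hypotheses we prove the rate $\sqrt{\gamma\log(1/\gamma)}$, and we show that it is optimal, including the logarithm. We also give optimal bounds for the next term of the Γ-expansion. For bounded data and an ROF solution without Cantor part, this term is determined exactly by the jumps of the solution.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain, $\alpha>0$ and $f\in L^2(\Omega)$. Let $\kappa$ be measurable with $0<\kappa_-\le\kappa\le\kappa_+<\infty$. Put
$$
F_0(v)=\tfrac12\|v-f\|_2^2+\alpha|Dv|(\Omega),\qquad
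E(v)=\int_\Omega|\nabla v|\log^+\frac{|\nabla v|}{\kappa}\,dx,\qquad
F_\gamma=F_0+\alpha\gamma E .
$$
Here $F_0=+\infty$ outside $BV\cap L^2$, and $E=+\infty$ outside $W^{1,1}$. For $\gamma\ge0$, let $u_\gamma=u_\gamma[f]$ be the unique minimizer of $F_\gamma$. Write
$$
m_\gamma=\min F_\gamma,\qquad \Delta(\gamma)=m_\gamma-m_0,\qquad \ell=\log(1/\gamma).
$$

We use standard $BV$ theory as in Ambrosio–Fusco–Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*. Thus $Dv=\nabla v\,dx+D^sv$ and $D^sv=D^jv+D^cv$. The jump set $J_v$ is countably $\mathcal H^{N-1}$-rectifiable, and $|D^jv|=[v]\,\mathcal H^{N-1}\llcorner J_v$, where $[v]>0$ is the jump height. The space $SBV$ is defined by $D^cv=0$.

The result we improve is the theorem of Clason and Unterberger (*Orlicz space relaxation of total variation denoising*, arXiv:2609.26645, §3.4), together with its consequence for minimizers.

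> **Theorem [CU].** As $\gamma\downarrow0$, the functionals $F_\gamma$ are equicoercive and Γ-converge to $F_0$ in $L^1(\Omega)$. Consequently $u_\gamma\to u_0$ in $L^1(\Omega)$.

This is the best result for this model that I know of. I could not search the literature, and the attributions below are from memory.

Two related lines of work are quantitative.

- Error estimates for discretizations of ROF (Wang–Lucier 2011; Bartels–Nochetto–Salgado 2015) mollify $u_0$ and use strong convexity. For bounded data on a box, that scheme readily gives the upper bound $\Delta(\gamma)=O(\gamma\ell)$. I regard this special case as routine.
- Expansions of order $\gamma\log(1/\gamma)$ occur in entropic optimal transport (Carlier–Pegon–Tamanini 2023). Malamut and Sylvestre estimate the entropy and the suboptimality separately in that setting.

Neither gives the general upper bounds, the coefficient, the lower bounds or the counterexamples below.

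## 2. New results

All estimates are for sufficiently small $\gamma>0$, and constants never depend on $\gamma$. Some statements use the hypothesis
$$
f\in L^q(\Omega),\quad 2\le q\le\infty,\quad\text{with } q>2 \text{ if } N\ge3. \tag{H}
$$
For $N\le2$, which includes imaging, (H) with $q=2$ adds nothing to the hypotheses of [CU]. We write $q'$ for the conjugate exponent.

**Theorem 1 (rates).**

(a) For every $N$, every $f\in L^2(\Omega)$ and every $1\le p<2$,
$$\|u_\gamma-u_0\|_p\le C\sqrt{\gamma\ell}.$$
The estimate is uniform for $f$ in bounded subsets of $L^2$.

(b) Under (H),
$$\tfrac12\|u_\gamma-u_0\|_2^2\le\Delta(\gamma)\le C\gamma\ell .$$
Moreover, the logarithm in the error bound disappears on average over scales:
$$\sup_{n\ge1}\ \frac1n\sum_{k=1}^n\frac{\|u_{2^{-k}}-u_0\|_2^2}{2^{-k}}<\infty .$$

**Theorem 2 (first-order expansion).** Under (H),
$$
\alpha|D^ju_0|(\Omega)\le\liminf_{\gamma\downarrow0}\frac{\Delta(\gamma)}{\gamma\ell}\le\limsup_{\gamma\downarrow0}\frac{\Delta(\gamma)}{\gamma\ell}\le q'\alpha|D^su_0|(\Omega).
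$$
The lower bound holds for all $f\in L^2$ in every dimension.

If $f\in L^\infty$ and $u_0\in SBV$, then in $L^1(\Omega)$
$$
\Gamma\text{-}\lim_{\gamma\downarrow0}\frac{F_\gamma-m_0}{\gamma\ell}\,(v)=
\begin{cases}\alpha|D^ju_0|(\Omega),&v=u_0,\\+\infty,&v\ne u_0,\end{cases}
$$
and $\|u_\gamma-u_0\|_2=o(\sqrt{\gamma\ell})$.

This is a development by Γ-convergence in the sense of Anzellotti–Baldo (1993). Theorem [CU] is its zeroth order.

**Theorem 3 (exact order in the presence of edges).** Let $f\in L^\infty$.

(a) If $D^ju_0\neq0$, then $\|u_\gamma-u_0\|_2\ge c\sqrt\gamma$ for some $c>0$.

(b) Suppose that $u_0\in SBV$ and
$$
\int_\Omega|\nabla u_0|\log^+|\nabla u_0|\,dx+\int_{J_{u_0}}[u_0]\log^+\frac1{[u_0]}\,d\mathcal H^{N-1}<\infty .
$$
(This holds, for example, if $\nabla u_0\in L^2$ and $\mathcal H^{N-1}(J_{u_0})<\infty$.) Then
$$
\Delta(\gamma)=\alpha|D^ju_0|(\Omega)\,\gamma\ell+O(\gamma),\qquad \|u_\gamma-u_0\|_2\le C\sqrt\gamma .
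$$

**Theorem 4 (optimality).** In (a)–(c), let $\Omega=(-1,2)\times(0,1)^{N-1}$ with $N\ge1$, and let $\kappa$ be constant.

(a) There is $c>0$ such that, for every small $\gamma$,
$$\sup_{\|f\|_\infty\le1+\alpha}\|u_\gamma-u_0\|_1\ge c\sqrt{\gamma\ell}.$$

(b) There is a single $f\in L^\infty$ with $D^ju_0=0$ and $|D^su_0|(\Omega)=1$ such that
$$
\limsup_{\gamma\downarrow0}\frac{\|u_\gamma-u_0\|_2^2}{\gamma\ell}>0,\qquad
\liminf_{\gamma\downarrow0}\frac{\Delta(\gamma)}{\gamma\ell}=0,\qquad
\limsup_{\gamma\downarrow0}\frac{\Delta(\gamma)}{\gamma\ell}=\alpha .
$$
Thus both bounds in Theorem 2 are attained, and its $SBV$ hypothesis cannot be dropped.

(c) For $2\le q<\infty$, the factor $q'$ in Theorem 2 cannot be decreased.

(d) Let $N\ge3$, with arbitrary admissible $\Omega$ and $\kappa$. For every positive function $\omega$ with $\omega(\gamma)\to0$ as $\gamma\downarrow 0$, there is $f\in L^2$ such that
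$$\limsup_{\gamma\downarrow0}\|u_\gamma-u_0\|_2/\omega(\gamma)=\infty.$$
Thus the restriction $p<2$ in Theorem 1(a) and the restriction in (H) are necessary.

Section 8 transfers the energy and $L^2$ estimates to the $p$-Laplace approximation of ROF.

## 3. Tools

Strong convexity and comparison with $0$ give, for $\gamma\ge0$,
$$
F_\gamma(v)\ge m_\gamma+\tfrac12\|v-u_\gamma\|_2^2,\qquad m_\gamma\le\tfrac12\|f\|_2^2. \tag{1}
$$
Since $F_0(u_\gamma)=2F_\gamma(u_\gamma)-F_{2\gamma}(u_\gamma)$ and $\Delta$ is nondecreasing,
$$
\tfrac12\|u_\gamma-u_0\|_2^2\le F_0(u_\gamma)-m_0\le2\Delta(\gamma)-\Delta(2\gamma)\le\Delta(\gamma). \tag{2}
$$
Hölder's inequality gives
$$
\tfrac12\|w-f\|_2^2-\tfrac12\|v-f\|_2^2\le\|w-v\|_{q'}\big(\|f\|_q+\|v\|_q+\|w\|_q\big). \tag{3}
$$
From $t\log(\kappa e^s/t)\le\kappa e^s$ we obtain
$$
st\le t\log^+(t/\kappa)+\kappa e^s\qquad(s\in\mathbb R,\ t\ge0). \tag{4}
$$
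Put $h(t)=t\log^+t$ and $H(v)=\int_\Omega h(|\nabla v|)$. Then
$$
|E(v)-H(v)|\le C\|\nabla v\|_1,\qquad h(a+b)\le h(a)+h(b)+(a+b)\log2. \tag{5}
$$
The second inequality follows from the convexity of $t\log t$.

Let $T_M$ denote truncation to $[-M,M]$. By the coarea formula, every $v\in BV$ satisfies
$$
|Dv|=|DT_Mv|+|D(v-T_Mv)|,\qquad \lim_{M\to\infty}|D(v-T_Mv)|(\Omega)=0. \tag{6}
$$

Part (i) of the next lemma is the complete accretivity argument of Bénilan–Crandall. Part (ii) is known for ROF; see Bredies–Iglesias–Mercier (2023).

**Lemma 1.**

(i) For $\gamma\ge0$, $1\le p\le\infty$ and $f,g\in L^2$, we have $\|u_\gamma[f]-u_\gamma[g]\|_p\le\|f-g\|_p$. In particular, $\|u_\gamma\|_p\le\|f\|_p$.

(ii) If $N\le2$, then $\sup_{\gamma\ge0}\|u_\gamma\|_\infty<\infty$ for each $f\in L^2$.

*Proof.* (i) First let $\gamma>0$ and $1<p<\infty$. Put $u=u_\gamma[f]$, $v=u_\gamma[g]$ and $w=u-v$. The function $\beta(s)=\operatorname{sign}(s)\min\{|s|^{p-1},M|s|\}$ is nondecreasing and Lipschitz.

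For small $t>0$, the gradients of $u-t\beta(w)$ and $v+t\beta(w)$ are complementary convex combinations of $\nabla u$ and $\nabla v$. By convexity, passing to these competitors does not increase the sum of the two regularization terms. Minimality and $t\downarrow0$ give
$$
I:=\int w\beta(w)\le\int(f-g)\beta(w)\le\|f-g\|_p\,I^{1/p'},
$$
where we used $|\beta(s)|^{p'}\le s\beta(s)$. Since $I<\infty$, we get $I^{1/p}\le\|f-g\|_p$. Now let $M\to\infty$.

The cases $p=1,\infty$ follow by taking limits in $p$. The case $\gamma=0$ follows from Theorem [CU] and Fatou's lemma.

(ii) Put $w=u_\gamma-T_Mu_\gamma$ and $A=\{|u_\gamma|>M\}$, so that $|A|\le\|f\|_2^2/M^2$. Comparing $u_\gamma$ with $T_Mu_\gamma$ and using (6) gives
$$\alpha|Dw|(\Omega)\le\int fw\le\|f\|_{L^2(A)}\|w\|_2 .$$
If $|A|\le|\Omega|/2$ and $N\le2$, the Sobolev–Poincaré inequality gives $\|w\|_2\le C|Dw|(\Omega)$. Hence $w=0$ for some large $M$ independent of $\gamma$. ∎

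We need a mollifier that increases total variation by at most a factor $1+O(\varepsilon)$. We use an inward-shifted one, as in Ern–Guermond (2016).

**Lemma 2.** For small $\varepsilon>0$ there are positive linear operators $S_\varepsilon$ from finite measures on $\Omega$ to $C^\infty(\overline\Omega)$, with $S_\varepsilon1=1$, such that for $\nu\ge0$ and $v\in BV(\Omega)$:

- **(S1)** $\int_\Omega S_\varepsilon\nu\le(1+C\varepsilon)\nu(\Omega)$;
- **(S2)** $|\nabla S_\varepsilon v|\le(1+C\varepsilon)S_\varepsilon|Dv|$;
- **(S3)** $\|S_\varepsilon v-v\|_1\le C\varepsilon|Dv|(\Omega)$;
- **(S4)** $\|\nabla S_\varepsilon v\|_\infty\le C\min\{\varepsilon^{-1}\|v\|_\infty,\ \varepsilon^{-N}|Dv|(\Omega)\}$.

Here $C$ depends only on $\Omega$.

*Proof.* For $x\in\overline\Omega$, let $\mathcal K(x)$ be the set of vectors $\xi$ for which there is $r>0$ such that
$$y+t\xi'\in\Omega\quad\text{whenever } y\in\overline\Omega\cap B_r(x),\ |\xi'-\xi|<r,\ 0<t<r.$$
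This set is nonempty because $\Omega$ is Lipschitz. It is closed under positive multiples and sums, and each of its elements belongs to $\mathcal K(y)$ for all $y\in\overline\Omega$ near $x$.

A partition of unity therefore gives $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ with $X(x)\in\mathcal K(x)$ on $\overline\Omega$. By compactness, after multiplying $X$ by a large constant, we have $\overline B_\varepsilon(x+\varepsilon X(x))\subset\Omega$ for all $x\in\overline\Omega$ and all small $\varepsilon$. With a standard mollifier $\rho_\varepsilon$, set
$$S_\varepsilon\nu(x)=(\rho_\varepsilon*\nu)(x+\varepsilon X(x)).$$

The map $\mathrm{id}+\varepsilon X$ is a diffeomorphism with derivative $I+O(\varepsilon)$. A change of variables gives (S1), and the chain rule gives (S2) and (S4).

For smooth $v$, differentiate $S_\varepsilon v(x)=\int\rho(y)v(x+\varepsilon(X(x)-y))\,dy$ to get $|\partial_\varepsilon S_\varepsilon v|\le CS_\varepsilon|\nabla v|$. Integration in $x$ and $\varepsilon$ gives (S3), which extends to $BV$ by strict approximation. ∎

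We always take $\varepsilon$ so small that $C\varepsilon\le1$. By Jensen's inequality and (S1),
$$
\int\Phi(S_\varepsilon g)\le(1+C\varepsilon)\int\Phi(g)\qquad\text{for convex }\Phi\ge0. \tag{7}
$$
Hence the $S_\varepsilon$ are uniformly bounded on every $L^p$, and by density $S_\varepsilon v\to v$ in $L^2$ for $v\in L^2$.

For $B\ge1$, let $h_B=h$ on $[0,B]$, continued affinely with slope $1+\log B$. Then $h_B$ is convex, nondecreasing and $(1+\log B)$-Lipschitz, and $h_B\le h$.

**Lemma 3.**

(i) If $w\in BV\cap L^\infty$ and $0\le g\le|\nabla w|$, then
$$H(S_\varepsilon w)\le\Big(|Dw|(\Omega)-\int g\Big)\log\frac1\varepsilon+C_w\Big(1+\int h(g)\Big).$$

(ii) If $v\in W^{1,1}$ and $B\ge\max\{1,\|\nabla S_\varepsilon v\|_\infty\}$, then
$$H(S_\varepsilon v)\le\int h_B(|\nabla v|)+C\varepsilon(1+\log B)\|\nabla v\|_1 .$$

*Proof.* (i) Put $\nu=|Dw|-g\,dx\ge0$. Write $|\nabla S_\varepsilon w|=a+b$ with $a=\min\{|\nabla S_\varepsilon w|,2S_\varepsilon g\}$. By (7) and (5),
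$$\int h(a)\le2\int h(2g)\le C_w\Big(1+\int h(g)\Big).$$
By (S2) and (S4), $b\le(1+C\varepsilon)S_\varepsilon\nu$ and $b\le C_w/\varepsilon$. Hence
$$\int h(b)\le(1+C\varepsilon)^2\nu(\Omega)\log^+(C_w/\varepsilon)\le\nu(\Omega)\log(1/\varepsilon)+C_w'.$$
Combine the two estimates using (5).

(ii) We have $H(S_\varepsilon v)=\int h_B(|\nabla S_\varepsilon v|)$. Apply (S2), the Lipschitz bound for $h_B$, and (7), noting that $h_B(t)\le(1+\log B)t$. ∎

## 4. Upper bounds

### Proof of Theorem 1(a)

Let $\|f\|_2\le R$. Constants in this proof depend on $f$ only through $R$. Put $M=\gamma^{-p/(2-p)}$ and $g=T_Mf$. Then
$$\|f-g\|_p^p\le M^{p-2}R^2=\gamma^pR^2 .$$

By Lemma 1 and (1), $v=u_0[g]$ satisfies $\|v\|_\infty\le M$ and $|Dv|(\Omega)\le R^2/(2\alpha)$. Take $\varepsilon=\gamma/M$. For the functionals with datum $g$, Lemma 2 and (3) with $q=\infty$ give
$$F_0(S_\varepsilon v)\le F_0(v)+C\gamma,\qquad E(S_\varepsilon v)\le C\log^+(CM/\varepsilon)\le C\ell .$$
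By (2), $\|u_\gamma[g]-u_0[g]\|_2\le C\sqrt{\gamma\ell}$. Lemma 1(i) now yields
$$\|u_\gamma[f]-u_0[f]\|_p\le2\|f-g\|_p+C\sqrt{\gamma\ell}\le C\sqrt{\gamma\ell}.\qquad∎$$

### Proof of Theorem 1(b)

By (H), Lemma 1 and (1), the family $(u_\gamma)_{\gamma\ge0}$ is bounded in $BV\cap L^r$ for some $r\in(2,\infty)$. Put
$$\theta=\frac{2(r-1)}{r-2},\qquad\delta=\gamma^\theta.$$
Let $v$ range over a bounded subset of $BV\cap L^r$. Interpolating (S3) with the $L^r$ bound gives $\|S_\delta v-v\|_2\le C\delta^{1/\theta}$. Together with (3) and Lemma 2, this gives
$$
\begin{gathered}
\|S_\delta v-v\|_2\le C\gamma,\qquad F_0(S_\delta v)\le F_0(v)+C\gamma,\\
\|\nabla S_\delta v\|_\infty\le C\gamma^{-N\theta},\qquad H(S_\delta v)\le(2N\theta\ell+C)|Dv|(\Omega).
\end{gathered}\tag{8}
$$
Taking $v=u_0$ and using (5) proves $\Delta(\gamma)\le C\gamma\ell$. The error bound follows from (2).

Inequality (2) also gives
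$$\frac{\|u_\gamma-u_0\|_2^2}{\gamma}\le4\Big(\frac{\Delta(\gamma)}\gamma-\frac{\Delta(2\gamma)}{2\gamma}\Big).$$
The sum over $\gamma=2^{-1},\dots,2^{-n}$ telescopes and is at most $4\cdot2^n\Delta(2^{-n})\le Cn$. ∎

### The upper bound in Theorem 2

Fix $M$, and put $w=T_Mu_0$ and $\tilde w=u_0-w$. We smooth these two parts at different scales:
$$v=S_\varepsilon w+S_\delta\tilde w,\qquad \varepsilon=\gamma^{q'},\quad\delta=\gamma^\theta .$$
Since $w$ is bounded, (S3) gives $\|S_\varepsilon w-w\|_{q'}\le C_M\varepsilon^{1/q'}=C_M\gamma$. With (8) and $q'\le2$, we obtain $\|v-u_0\|_{q'}\le C_M\gamma$.

We also have $\|v\|_q\le C$ and, by (6), $\|\nabla v\|_1\le(1+C\gamma)|Du_0|(\Omega)$. Thus (3) gives $F_0(v)\le m_0+C_M\gamma$.

By (5), $E(v)\le H(S_\varepsilon w)+H(S_\delta\tilde w)+C$. Estimate the first term by Lemma 3(i) with $g=\min\{|\nabla w|,k\}$, and the second by (8). Letting $\gamma\downarrow0$ and then $k\to\infty$ gives
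$$\limsup_{\gamma\downarrow0}\frac{\Delta(\gamma)}{\alpha\gamma\ell}\le q'|D^sw|(\Omega)+2N\theta|D\tilde w|(\Omega).$$
By (6), $|D^sw|\le|D^su_0|$, and the last term tends to $0$ as $M\to\infty$. ∎

## 5. Lower bounds

Write $\mu=|Du_0|$. The idea is to multiply the dual field of ROF by a scalar weight. This reduces the lower bound to a question about the positive measure $\mu$ and requires no regularity of the field. The dual field itself is classical; see Andreu–Caselles–Mazón (2004).

Comparing $u_0$ with $u_0+tv$ and with $(1+t)u_0$ gives
$$
\int(f-u_0)v\le\alpha|Dv|(\Omega)\quad(v\in BV\cap L^2),\qquad\int(f-u_0)u_0=\alpha\mu(\Omega). \tag{9}
$$

**Lemma 4.** For Lipschitz $\psi\ge0$ and $v\in W^{1,1}\cap L^2$,
$$\int\psi\,d\mu\le\int\psi|\nabla v|+\big(\alpha^{-1}\|f\|_2\|\psi\|_\infty+\|\nabla\psi\|_2\big)\|v-u_0\|_2 .$$

*Proof.* By (9) and the Hahn–Banach theorem, there is a measurable field $z$ with $|z|\le1$ and
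$$\int(f-u_0)v=\alpha\int z\cdot\nabla v\qquad\text{for all }v\in W^{1,1}\cap L^2.$$
Put $w=\alpha^{-1}\psi(f-u_0)-z\cdot\nabla\psi$. Testing with $\psi v$ gives
$$\int wv=\int\psi\,z\cdot\nabla v\le\int\psi|\nabla v|.$$

Let $v_\varepsilon=S_\varepsilon u_0$. The function $|\nabla v_\varepsilon|-z\cdot\nabla v_\varepsilon$ is nonnegative. Its integral is at most $(1+C\varepsilon)\mu(\Omega)-\alpha^{-1}\int(f-u_0)v_\varepsilon$, which tends to $0$ by (9). By lower semicontinuity of weighted total variation,
$$\int wu_0=\lim_{\varepsilon\to0}\int\psi\,z\cdot\nabla v_\varepsilon=\lim_{\varepsilon\to0}\int\psi|\nabla v_\varepsilon|\ge\int\psi\,d\mu .$$
Thus $\int\psi\,d\mu\le\int\psi|\nabla v|+\|w\|_2\|v-u_0\|_2$. Finally, $\|f-u_0\|_2\le\|f\|_2$ by (1). ∎

**Lemma 5.** Let $0<\gamma<1$, and let $\sigma:\Omega\to[\gamma,\infty)$ be $1$-Lipschitz. Then
$$\frac{\Delta(\gamma)}{\alpha\gamma}\ge\int\log^+\frac\gamma{\sigma^2}\,d\mu-C\Big(1+\gamma\int_\Omega\sigma^{-2}\Big),$$
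where $C$ depends only on $\alpha$, $\kappa_+$, $|\Omega|$ and an upper bound for $\|f\|_2$.

*Proof.* The function $\psi=\log^+(\gamma/\sigma^2)$ satisfies
$$0\le\psi\le\ell,\qquad e^\psi\le1+\gamma\sigma^{-2},\qquad|\nabla\psi|\le2/\sigma.$$
Put $Q=\alpha^{-1}\|f\|_2\,\ell+2\|1/\sigma\|_2$ and $d=\|u_\gamma-u_0\|_2$. By (1), (4) and Lemma 4,
$$\Delta(\gamma)\ge\tfrac12d^2+\alpha\gamma E(u_\gamma)\ge\tfrac12d^2+\alpha\gamma\Big(\int\psi\,d\mu-\kappa_+\int e^\psi-Qd\Big).$$
Now use $\frac12d^2-\alpha\gamma Qd\ge-\frac12\alpha^2\gamma^2Q^2$ and $\gamma\ell^2\le1$. ∎

Call a nonempty set $\Sigma$ *$A$-thin* if
$$|\{x\in\Omega:\operatorname{dist}(x,\Sigma)<r\}|\le Ar\qquad\text{for all }r>0.$$
For such a set and $a>0$, the layer-cake formula gives
$$
\int_\Omega\frac{dx}{(a+\operatorname{dist}(x,\Sigma))^2}\le\int_0^\infty\frac{2Ar\,dr}{(a+r)^3}=\frac Aa. \tag{10}
$$

A finite union of Lipschitz images of $(N-1)$-dimensional cubes is thin, because it can be covered by $Cr^{1-N}$ balls of radius $r\le1$. By rectifiability of $J_{u_0}$, for every $\eta>0$ there is therefore a thin set $\Sigma$ with
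$$
\mu(\Sigma\cap\Omega)\ge|D^ju_0|(\Omega)-\eta. \tag{11}
$$

### Completion of the proof of Theorem 2

Apply Lemma 5 with $\sigma=\gamma+\operatorname{dist}(\cdot,\Sigma)$. By (10) and (11),
$$\frac{\Delta(\gamma)}{\alpha\gamma}\ge\big(|D^ju_0|(\Omega)-\eta\big)\ell-C_\eta .$$
This proves the lower bound for every $f\in L^2$.

If $f\in L^\infty$ and $u_0\in SBV$, the upper and lower bounds coincide. Then $2\Delta(\gamma)-\Delta(2\gamma)=o(\gamma\ell)$, and (2) gives the error estimate.

At $u_0$, the Γ-liminf inequality follows from $F_\gamma-m_0\ge\Delta(\gamma)$, and $(u_\gamma)$ is a recovery family. If $v_\gamma\to v\ne u_0$ in $L^1$, then $\liminf F_\gamma(v_\gamma)\ge F_0(v)>m_0$ by Theorem [CU]. The rescaled energies therefore tend to $+\infty$. ∎

## 6. Proof of Theorem 3

Here $f\in L^\infty$. By (3) and Lemma 2,
$$
F_0(S_\gamma v)\le F_0(v)+C\gamma\quad\text{uniformly for $v$ in bounded subsets of }BV\cap L^\infty. \tag{12}
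$$

### Part (a)

We prove the bound for every family $v=v_\gamma$ with $F_\gamma(v)\le m_\gamma+O(\gamma)$. Truncation at $\|f\|_\infty$ increases neither $F_\gamma(v)$ nor $\|v-u_0\|_2$. We may therefore assume $\|v\|_\infty\le\|f\|_\infty$.

From $F_\gamma(v)\le F_\gamma(S_\gamma v)+O(\gamma)$, together with (12) and (5), we get $H(v)\le H(S_\gamma v)+C$. By (S4), Lemma 3(ii) applies with $\varepsilon=\gamma$ and $B=C_1/\gamma$. It gives
$$\int(h-h_B)(|\nabla v|)\le C.$$
For $t\ge B$ we have $(h-h_B)(t)=t\log(t/B)-t+B$. Hence $\int|\nabla v|\log^+(|\nabla v|/B)\le C_2$. For every measurable $U\subset\Omega$ and every $\lambda>1$, it follows that
$$\int_U|\nabla v|\le\frac{\lambda C_1|U|}\gamma+\frac{C_2}{\log\lambda}.$$

By (11), choose an $A$-thin set $\Sigma$ with $b:=\mu(\Sigma\cap\Omega)>0$. Lemma 4 with $\psi=\big(1-\operatorname{dist}(\cdot,\Sigma)/(\eta\gamma)\big)^+$ gives
$$b\le\lambda C_1A\eta+\frac{C_2}{\log\lambda}+\Big(C+\sqrt{\frac A{\eta\gamma}}\Big)\|v-u_0\|_2 .$$
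Choose $\lambda$ large and then $\eta$ small, both independent of $\gamma$, so that the first two terms sum to at most $b/2$. Then $\|v-u_0\|_2\ge c\sqrt\gamma$. ∎

### Part (b)

The next lemma rests on the classical density estimate for almost minimizers of perimeter, used for ROF by Chambolle–Duval–Peyré–Poon (2017), among others.

**Lemma 6.** For $0<s\le1$, the set $J^s=\{x\in J_{u_0}:[u_0](x)\ge s\}$ is empty or $(C/s)$-thin, with $C$ independent of $s$.

*Proof.* Let $P$ denote perimeter relative to $\Omega$. By (9) and the coarea formula, $\alpha P(\{u_0>t\})=\int_{\{u_0>t\}}(f-u_0)$ for almost every $t$. Call such levels *good*. At a good level, (9) shows that both $G=\{u_0>t\}$ and its complement in $\Omega$ satisfy
$$P(G)\le P(G')+\Lambda|G\triangle G'|\quad\text{for all measurable }G'\subset\Omega,\qquad\Lambda=2\|f\|_\infty/\alpha.$$

Let $x\in J^s$. Choose good levels $t_1<t_2$ strictly between the two traces of $u_0$ at $x$, with $t_2-t_1\ge s/2$. Let $G$ be either $\{u_0\le t_1\}$ or $\{u_0>t_2\}$. Then $m(r)=|G\cap B_r(x)|$ is positive for all $r>0$.

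For almost every $r$,
$$P(G\cap B_r(x))+P(G\setminus B_r(x))=P(G)+2m'(r).$$
Taking $G'=G\setminus B_r(x)$ and using the relative isoperimetric inequality in $\Omega$, we obtain for almost every small $r$
$$c\,m(r)^{1-1/N}\le P(G\cap B_r(x))\le2m'(r)+\Lambda m(r).$$
The last term can be absorbed for $r\le r_0$, where $r_0$ depends only on $\Omega$ and $\Lambda$. Integration gives $m(r)\ge cr^N$ for $r\le r_0$.

Now let $y\in\Omega\cap B_r(x)$. On at least one of the two sets $G$, the values of $u_0$ differ from $u_0(y)$ by at least $s/4$. Hence
$$\int_{\Omega\cap B_{2r}(y)}|u_0(y')-u_0(y)|\,dy'\ge csr^N .$$
The integral of the left side over $y\in\Omega$ is at most $Cr^{N+1}$, by the translation estimate for a $BV(\mathbb R^N)$ extension of $u_0$. Therefore
$$|\{y\in\Omega:\operatorname{dist}(y,J^s)<r\}|\le Cr/s\qquad(r\le r_0).$$
For $r>r_0$ this holds after enlarging $C$. ∎

We now prove Theorem 3(b). Estimate (12) and Lemma 3(i), with $g=|\nabla u_0|$ and $\varepsilon=\gamma$, give
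$$\Delta(\gamma)\le\alpha|D^ju_0|(\Omega)\gamma\ell+C\gamma.$$

For the reverse inequality we may assume $J_{u_0}\ne\emptyset$. Put $s(y)=\min\{1,[u_0](y)\}$ and
$$\sigma(x)=\inf_{y\in J_{u_0}}\Big(|x-y|+\frac\gamma{s(y)^2}\Big).$$
This function is $1$-Lipschitz and at least $\gamma$.

For $k\ge0$, let $\Sigma_k=\{y\in J_{u_0}:2^{-k-1}<s(y)\le2^{-k}\}$. By Lemma 6, each nonempty $\Sigma_k$ is $C2^k$-thin. Summing over these sets and using (10),
$$\gamma\int\sigma^{-2}\le\sum_k\gamma\int\big(4^k\gamma+\operatorname{dist}(\cdot,\Sigma_k)\big)^{-2}\le C\sum_k2^{-k}\le C .$$

On $J_{u_0}$ we have $\sigma\le\gamma/s^2$, so $\log^+(\gamma/\sigma^2)\ge\ell-4\log^+(1/[u_0])$. Lemma 5 and the hypothesis give
$$\Delta(\gamma)\ge\alpha|D^ju_0|(\Omega)\gamma\ell-C\gamma.$$
Consequently $2\Delta(\gamma)-\Delta(2\gamma)=O(\gamma)$, and (2) gives $\|u_\gamma-u_0\|_2\le C\sqrt\gamma$. ∎

## 7. Proof of Theorem 4

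In (a)–(c) the data depend only on $x_1$. Averaging a competitor over the other variables does not increase $F_\gamma$, so the minimizers also depend only on $x_1$. It suffices to treat $\Omega=(-1,2)$.

### 7.1 Data with a prescribed ROF solution

Let $\mu$ be a probability measure on $[0,1]$, with distribution function $U$. Let $V\in W^{1,2}(-1,2)$ satisfy
$$0\le V\le1,\qquad V(-1)=V(2)=1,\qquad V=0\text{ on }\operatorname{supp}\mu.$$
Set $f=U+\alpha V'$. Integration by parts gives, for $v\in BV$,
$$
\begin{aligned}
F_0(v)-F_0(U)&=\tfrac12\|v-U\|_2^2+\alpha|Dv|(\Omega)-\alpha\int(1-V)\,dDv\\
&\ge\tfrac12\|v-U\|_2^2+\alpha\int V\,d|Dv|,
\end{aligned}\tag{13}
$$
with equality for nondecreasing $v$. Hence $u_0=U$.

Apply (4) with $s=\tau-V/\gamma$ and $t=|u_\gamma'|$, and use (13). For every measurable $W\subset\Omega$ and $\tau>0$, we obtain
$$
\tau\int_W|u_\gamma'|\le\frac{\Delta(\gamma)}{\alpha\gamma}+\kappa e^\tau\int_We^{-V/\gamma}. \tag{14}
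$$

**Proof of (c).** Let $1<\lambda<q'$. Take $\mu=\delta_0$ and $V=\min\{1,|x|^{1/\lambda}\}$. Then $f\in L^q$, $|D^su_0|(\Omega)=1$, and $\int_\Omega e^{-V/\gamma}\le C\gamma^\lambda$.

By lower semicontinuity, $\liminf\int|u_\gamma'|\ge1$. Thus (14) with $W=\Omega$ and $\tau=\lambda\ell$ gives $\liminf\Delta(\gamma)/(\gamma\ell)\ge\lambda\alpha$. Since $\lambda<q'$ was arbitrary, (c) follows. ∎

### 7.2 A staircase with decoys

We construct a fine staircase in which each step has a nearby interval where $V=0$. Rising on this interval is cheaper for $F_\gamma$ than rising at the step, so $u_\gamma$ puts many of its transitions in the wrong place.

Start with $K_0=[0,1]$ and $n_0=r_0=1$. Suppose that $K_k$ consists of $n_k$ disjoint closed intervals of length $r_k$. Choose an integer $M_k\ge2$ and cut each interval into $M_k$ *cells* of length $c_k=r_k/M_k$. There are $n_{k+1}=M_kn_k$ cells. Then choose $0<r_{k+1}\le c_k/16$.

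In a cell $[a,a+c_k]$, put $b=a+c_k/4$ and define

- the *child* $[b,\ b+r_{k+1}]$;
- the *window* $[b-c_k/8,\ b+c_k/8]$;
- the *decoy* $[a+3c_k/4,\ a+c_k]$.

Let $K_{k+1}$ be the union of the children. Let $\mu$ be the probability measure on $K=\bigcap_kK_k$ that gives mass $1/n_k$ to each interval of $K_k$. It is singular and has no atoms.

Let $Z$ be the union of $K$ and the decoys of all generations, and put $V=\min\{1,\operatorname{dist}(\cdot,Z)\}$. The datum from §7.1 then satisfies
$$\|f\|_\infty\le1+\alpha,\qquad D^ju_0=0,\qquad|D^su_0|(\Omega)=1.$$

Set
$$\lambda_k=|K_k|=n_{k+1}c_k\le1,\qquad\eta_k=\frac{\lambda_k}{n_{k+1}^2},\qquad A_k=\log^+\frac4{\kappa\lambda_k}.$$
Let $w_k$ vanish at $-1$ and have slope $4/\lambda_k$ on the decoys of generation $k$, and slope $0$ elsewhere. Both $w_k$ and $U$ rise by $1/n_{k+1}$ across each cell, and they agree outside $K_k$. Hence $\|w_k-U\|_2^2\le\eta_k$. Also $Vw_k'=0$ and $E(w_k)=A_k$. The equality case of (13) gives
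$$
\Delta(\gamma)\le\tfrac12\eta_k+\alpha\gamma A_k\qquad\text{for all }\gamma>0. \tag{15}
$$

**Claim.** Suppose that $r_{k+1}\le\gamma\le\eta_k\le\alpha\gamma\ell/16$ and $\ell\ge32(A_k+4\kappa)$. Then
$$
\|u_\gamma-u_0\|_{L^1(K_k)}\ge\frac{\lambda_k}{64\,n_{k+1}},\qquad\|u_\gamma-u_0\|_2^2\ge\frac{\eta_k}{64^2}. \tag{16}
$$

*Proof.* Write $n=n_{k+1}$ and $c=c_k$. In each cell, $Z\cap(a,a+c/2)$ is contained in the child. Hence $V(x)\ge(|x-b|-r_{k+1})^+$ on the window.

Let $W$ be the union of the $n$ windows. Since $n\le\eta_k^{-1/2}\le\gamma^{-1/2}$,
$$\int_We^{-V/\gamma}\le n(2r_{k+1}+2\gamma)\le4\sqrt\gamma .$$
Using (15) and (14) with $\tau=\ell/4$, we get
$$\frac\ell4\int_W|u_\gamma'|\le\frac\ell{32}+A_k+4\kappa\le\frac\ell{16}.$$
Thus $\int_W|u_\gamma'|\le1/4$. On at least $n/2$ windows, the variation of $u_\gamma$ is therefore at most $1/(2n)$.

In such a window, $U(x+c/8)-U(x)=1/n$ for $x\in[b-c/16,b]$. Hence $\zeta=u_\gamma-U$ satisfies
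$$|\zeta(x)|+|\zeta(x+c/8)|\ge\frac1{2n}\qquad\text{for these }x.$$
Each such window contributes at least $c/(32n)$ to $\int|\zeta|$. Summing gives the first bound in (16). The second follows by Cauchy–Schwarz on $K_k$. ∎

**Proof of (a).** Given small $\gamma$, choose an integer $M_0$ with
$$\alpha\gamma\ell/64\le M_0^{-2}\le\alpha\gamma\ell/16.$$
Choose $r_1\le\min\{\gamma,c_0/16\}$, and choose the later parameters arbitrarily. Since $\lambda_0=1$ and $\eta_0=M_0^{-2}$, the Claim applies with $k=0$. It gives
$$\|u_\gamma-u_0\|_1\ge\frac1{64M_0}\ge\frac{\sqrt{\alpha\gamma\ell}}{512}.\qquad∎$$

**Proof of (b).** We choose the parameters inductively. Once $K_k$ is fixed, so is $A_k$, and $\eta_k\to0$ as $M_k\to\infty$. Choose $M_k$ so large that the equation $\alpha\gamma_k\log(1/\gamma_k)=16\eta_k$ has a solution $\gamma_k\in(0,1/e)$ and
$$\gamma_k\le\eta_k,\qquad\log(1/\gamma_k)\ge32(A_k+4\kappa),\qquad\log(1/\eta_k)\ge k(1+\alpha A_k).$$
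Then choose $r_{k+1}\le\min\{\gamma_k,c_k/16\}$ with $\log(1/r_{k+1})\ge k\,n_{k+1}$.

We use three sequences of values of $\gamma$, each tending to zero.

1. At $\gamma=\gamma_k$, (16) gives $\|u_\gamma-u_0\|_2^2\ge2^{-16}\alpha\gamma\ell$.
2. At $\gamma=\eta_k$, (15) gives $\Delta(\gamma)/(\gamma\ell)\le1/k$.
3. At $\gamma=r_{k+1}$, apply Lemma 5 with $\sigma=\gamma+\operatorname{dist}(\cdot,K_{k+1})$. Since $\gamma\int\sigma^{-2}\le3n_{k+1}$, we get $\Delta(\gamma)/(\alpha\gamma\ell)\ge1-C/k$.

Together with the upper bound in Theorem 2, these prove (b). ∎

### 7.3 Proof of (d)

By Lemma 1(i), the sets
$$\mathcal A_n=\{f\in L^2:\ \|u_\gamma[f]-u_0[f]\|_2\le n\,\omega(\gamma)\ \text{ for all }0<\gamma\le1/n\}$$
are closed. If (d) fails, they cover $L^2$. By Baire's theorem, some $\mathcal A_n$ then contains a closed ball with centre $f_0$ and radius $r>0$.

Fix $\phi\in C_c^\infty(B_1)$ with $\|\partial_1\phi\|_2=1$, and put $A=2\alpha\|\nabla\partial_1\phi\|_1$. Define $\varepsilon_k$ by $kA^2\varepsilon_k^{N-2}=r^2$. Since $N\ge3$, we have $\varepsilon_k\to0$ and $k\varepsilon_k^N\to0$. For large $k$, the domain therefore contains $k$ disjoint balls $B_{\varepsilon_k}(x_i)$. Put
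$$\xi_k=A\sum_{i=1}^k\phi\Big(\frac{\cdot-x_i}{\varepsilon_k}\Big),\qquad g_k=\partial_1\xi_k,\qquad f_k=f_0+g_k .$$
Then $\|g_k\|_2=r$, so $f_k\in\mathcal A_n$, and $\alpha\|\nabla g_k\|_1=r^2/2$. The $\xi_k$ are uniformly bounded and the measures of their supports tend to $0$. In particular, $\int f_0g_k\to0$.

Fix $0<\gamma\le1/n$. By (1), $E(u_\gamma[f_k])$ is bounded in $k$, so the gradients $\nabla u_\gamma[f_k]$ are uniformly integrable. Hence
$$\int u_\gamma[f_k]\,g_k=-\int\xi_k\,\partial_1u_\gamma[f_k]\longrightarrow0 .$$
On the other hand, (9) gives
$$\int u_0[f_k]\,g_k\ge\int f_kg_k-\alpha\|\nabla g_k\|_1\longrightarrow r^2/2 .$$
By Cauchy–Schwarz, $r/2\le n\,\omega(\gamma)$. This is impossible for small $\gamma$. ∎

## 8. Other approximations of total variation

**Corollary.** Assume (H). Let $\tilde u_\gamma$ minimize
$$\tilde F_\gamma(v)=\tfrac12\|v-f\|_2^2+\int_\Omega\tilde\varphi_\gamma(x,|\nabla v|)\,dx$$
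over $W^{1,1}\cap L^2$, where $\tilde\varphi_\gamma(x,t)$ is one of
$$\alpha t^{1+\gamma},\qquad\frac{\alpha t^{1+\gamma}}{1+\gamma},\qquad\alpha t\big(1+\gamma\log(1+t/\kappa(x))\big).$$
(The last is the smooth variant mentioned in [CU].) Then
$$\min\tilde F_\gamma=m_\gamma+O(\gamma),\qquad\|\tilde u_\gamma-u_\gamma\|_2=O(\sqrt\gamma).$$
The energy and error estimates of Theorems 1(b), 2 and 3 also hold for $\tilde F_\gamma$ and $\tilde u_\gamma$.

*Proof.* Using $e^s\ge1+s$ and $t\log t\ge-1/e$, we see that each density satisfies
$$\alpha t+\alpha\gamma h(t)-C\gamma(1+t)\le\tilde\varphi_\gamma(x,t)\le\alpha t\max\{1,t\}^\gamma+C\gamma t .$$

Let $v=S_\delta u_\gamma$, with $\delta$ as in (8). By (8) and Lemma 3(ii) with $B=C\gamma^{-N\theta}$,
$$F_0(v)\le F_0(u_\gamma)+C\gamma,\qquad H(v)\le H(u_\gamma)+C.$$
For $t\le B$ we have $\max\{1,t\}^\gamma\le1+\gamma\log^+t+C\gamma^2\ell^2$. The upper bound on the density and (5) therefore give
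$$\min\tilde F_\gamma\le\tilde F_\gamma(v)\le m_\gamma+C\gamma.$$

The lower bound on the density shows first that $\|\nabla\tilde u_\gamma\|_1\le C$, and then that
$$m_\gamma\le F_\gamma(\tilde u_\gamma)\le\min\tilde F_\gamma+C\gamma\le m_\gamma+C'\gamma .$$
With (1), this proves the two displayed claims. They transfer all the stated estimates except Theorem 3(a). That estimate was proved for every family with $F_\gamma(v_\gamma)\le m_\gamma+O(\gamma)$, so it applies to $\tilde u_\gamma$ directly. ∎
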